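\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Res}{\mathrm{Res}}

\title{Online Stochastic Matching with Unknown Arrival Order:\\
A $0.534$ Order-Competitive Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider edge-weighted online stochastic matching, where an algorithm that does not know the arrival order is compared with the best online algorithm that does. Sun, Tang, and Wang (2025) showed that a ratio above $0.5$ is possible for Bernoulli arrivals. Their ratio is $0.5+10^{-27}$.

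We give a polynomial-time algorithm with ratio $0.534$. When online vertices have arbitrary independent random types, we obtain $10/19>0.526$. Both algorithms run a contention resolution scheme and use prices to allocate the capacity that it leaves unused.
\end{abstract}

\section{Introduction}

An instance of \emph{Bernoulli online stochastic matching} is an edge-weighted bipartite graph with offline vertices $U$ and online vertices $V$, together with a probability $p_t$ for each $t\in V$. The online vertices arrive one at a time, and $t$ is realized with probability $p_t$, independently of the others. A realized vertex must at once be matched to an unmatched offline vertex or be discarded. The objective is the expected weight of the matching. In the more general model with \emph{types}, each online vertex draws its whole vector of edge weights from a known distribution.

Against the offline optimum, the best possible ratio is $0.5$~\cite{FGL15}. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW24} compared instead with the optimal \emph{online} algorithm and obtained a $0.51$-approximation in polynomial time. Later work raised this to $1-1/e$~\cite{BDL22} and to $0.678$~\cite{BDPSW24}. These algorithms all solve a linear program that depends on the arrival order.

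Ezra, Feldman, Gravin, and Tang~\cite{EFGT23} asked how much is lost when the order is unknown. The \emph{order-competitive ratio} compares an order-unaware algorithm with the optimal online algorithm that knows the order. For Bernoulli matching, Sun, Tang, and Wang~\cite{STW25} achieved $0.5+10^{-27}$ in polynomial time, and estimated that optimizing their constants would give about $0.5+10^{-20}$. To our knowledge, this is the best ratio in the literature.

\subsection{Our Contributions}

\begin{Theorem}\label{thm:main}
Bernoulli online stochastic matching admits a polynomial-time order-unaware algorithm with order-competitive ratio at least $187/350>0.534$.
\end{Theorem}

A simpler version of the algorithm does not need the Bernoulli assumption.

\begin{Theorem}\label{thm:types}
Online stochastic matching with independent, explicitly given type distributions admits a polynomial-time order-unaware algorithm with order-competitive ratio at least $10/19>0.526$.
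\end{Theorem}

The guarantees hold for every fixed order, so they also hold for an order drawn from an unknown distribution. We do not determine the optimal ratio, and the remaining gap is wide. For one offline vertex and general types, $0.732$ is achievable and $0.829$ is an upper bound~\cite{CST24}.

\paragraph{Techniques.}
The proof in~\cite{STW25} shows that an instance on which simple algorithms get only about $0.5$ must be very close to a special form. Its small constant comes from quantifying ``very close''. We keep one idea from that paper: an offline vertex becomes cheaper to use as its valuable neighbors pass, and this creates a second online matching problem. We define the second problem on every instance, so no structural case analysis is needed.

\begin{itemize}
\item We start from a baseline that earns at least half of the ex-ante optimum. It leaves each offline vertex free with probability at least $1/2$, and each online vertex unclaimed with constant probability.

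\item Taking an offline vertex $i$ from the baseline at time $t$ costs at most a number $\Phi_{it}$ that can be computed without knowing the future order. Subtracting these costs gives \emph{residual weights}. If the online optimum is much larger than the value of the baseline, then it has large residual weight.

\item Residual weights depend on the order, but they have lower bounds that are known in advance, and the part above the lower bounds is limited at each offline vertex. A greedy pass sets prices that collect the known part. The unknown part can be lost if a vertex is sold cheaply just before a better neighbor arrives. We limit this loss by raising the price of a vertex as it accumulates probability of being sold.
\end{itemize}

\subsection{Further Related Works}

For a single offline vertex, the optimal deterministic order-competitive ratio is $1/\varphi\approx0.618$~\cite{EFGT23}. Ezra and Garbuz~\cite{EG23} study other feasibility constraints, mostly with negative results. For known orders, the online benchmark has also been studied with combinatorial valuations~\cite{STW25b}.

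Several of our tools are standard. The baseline is a variant of the contention resolution rule in~\cite{Ala14,EFGT22}. Offering an online vertex a second time, and constraint~\eqref{eq:online} below, appear in~\cite{PPSW24}. Simulated arrivals are used to obtain independence in~\cite{BDL22}. We split rewards into payments and margins as in~\cite{KW12,FGL15}, and our price curve is exponential as in~\cite{MSVV07}.

\section{Preliminaries}

Let $U=[n]$. Each online vertex $t$ has a finite set $\Theta_t$ of types, and these sets are disjoint. Vertex $t$ has type $e\in\Theta_t$ with probability $p_e>0$, and is unrealized with the remaining probability. Matching type $e$ to $i$ earns $w_{ie}\ge0$. An instance is Bernoulli if every $\Theta_t$ is a singleton, and then we write $t$ for the unique type of $t$. The identity of an arriving vertex is observed whether or not it is realized. We write $a^+=\max\{a,0\}$, and a maximum over the empty set is $0$.

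For the analysis, we fix the order and number the online vertices $1,\dots,T$ accordingly. What our algorithms do at step $t$ will not depend on the order of the later vertices.

\subsection{Ex-ante optimum and Online optimum}

Let $x^*$ be an optimal solution of the ex-ante relaxation
\[
\LP=\max\Big\{\sum_{i,e}w_{ie}x_{ie}\ :\ x\ge0,\quad \sum_i x_{ie}\le p_e\ \ \forall e,\quad \sum_e x_{ie}\le1\ \ \forall i\Big\}.
\]
Let $y_{ie}$ be the probability that the optimal order-aware algorithm matches $i$ to type $e$. Put $\OPT_i=\sum_e y_{ie}w_{ie}$ and $\OPT=\sum_i\OPT_i$. The vector $y$ is feasible for the relaxation, so $\OPT\le\LP$. Since the type of $t$ is independent of whether $i$ is still unmatched,
\begin{equation}\label{eq:online}
y_{ie}\le p_e\Big(1-\sum_{s<t}\sum_{f\in\Theta_s}y_{if}\Big)\qquad\text{for all } i\in U,\ e\in\Theta_t.
\end{equation}
We use nothing else about the online optimum.

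\subsection{The baseline algorithm}

Fix a parameter $h\in(1/2,1)$, and let $m_h=(1-h)/h$ and $\omega=(1-h)/2$. For $i\in U$ and $m\in[0,1]$, define
\[
W_i(m)=\max\Big\{\sum_e w_{ie}x_{ie}\ :\ 0\le x_{ie}\le x^*_{ie},\ \sum_e x_{ie}\le m\Big\},
\qquad
\rho_i=\max_{m\in[0,1]}\frac{W_i(m)}{1+m}.
\]
The function $W_i$ is concave and piecewise linear, and $\sum_iW_i(1)=\LP$. Let $m_i$ maximize $W_i(m)/(1+m)$ over the smaller interval $[m_h,1]$. From now on, $(x_{ie})_e$ denotes a vector attaining $W_i(m_i)$. Put
\[
z_i=\frac1{1+m_i}\in[1/2,h],\qquad B_i=z_iW_i(m_i),\qquad \xi_{ie}=\frac{x_{ie}}{p_e}.
\]

\begin{Lemma}\label{lem:param}
For every $i\in U$,
\[
\sum_e x_{ie}(w_{ie}-\rho_i)^+\le\rho_i
\qquad\text{and}\qquad
B_i\ge(2h-1)\rho_i+(1-h)W_i(1).
\]
\end{Lemma}

\begin{proof}
Let $m$ be the $x$-mass of the edges of $i$ with weight above $\rho_i$. Their total value is at most $W_i(m)\le(1+m)\rho_i$, which gives the first inequality.

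The function $D(m)=(1+m)\rho_i-W_i(m)$ is convex, nonnegative, and zero at some $m^*$. The second inequality says $B_i\ge\rho_i-(1-h)D(1)$. If $m^*\ge m_h$, then $B_i=\rho_i$. Otherwise convexity gives $D(m_h)\le\frac{m_h-m^*}{1-m^*}D(1)\le m_hD(1)$. Since $1+m_h=1/h$, we get $B_i\ge hW_i(m_h)=\rho_i-hD(m_h)\ge\rho_i-(1-h)D(1)$.
\end{proof}

Define
\[
a_{it}=1-z_i\sum_{s\le t}\sum_{e\in\Theta_s}x_{ie},\qquad \beta_{it}=\frac{z_i}{a_{i,t-1}}.
\]
We have $a_{it}\ge1-z_im_i=z_i\ge1/2$, so $\beta_{it}\le1$.

\begin{tcolorbox}[title=Baseline algorithm]
All offline vertices are initially \emph{free}. When $t$ arrives with type $e$:
\begin{enumerate}
\item Draw an \emph{owner}: $j\in U$ with probability $\xi_{je}$, and nobody with the remaining probability.
\item If the owner $j$ is free, it \emph{claims} $t$ with probability $\beta_{jt}$. In that case $t$ is matched to $j$, and $j$ is no longer free.
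\end{enumerate}
\end{tcolorbox}

Let $I_{it}$ indicate that $i$ is free just before step $t$. For $e\in\Theta_t$, let
\[
N_e=1-\sum_j\xi_{je}\beta_{jt}I_{jt}.
\]
This is the probability that type $e$ would go unclaimed, given the past.

\begin{Lemma}\label{lem:base}
The baseline earns $\sum_iB_i$ in expectation. For all $i\in U$ and $e\in\Theta_t$,
\[
\E[I_{it}]=a_{i,t-1}\qquad\text{and}\qquad \E[I_{it}N_e]\ge\omega\,(1-\xi_{ie}\beta_{it}).
\]
\end{Lemma}

\begin{proof}
Whatever the past, a free vertex $i$ is matched at step $t$ with probability $q_{it}=\beta_{it}\sum_{e\in\Theta_t}x_{ie}$. As $a_{it}=(1-q_{it})a_{i,t-1}$, induction gives $\E[I_{it}]=a_{i,t-1}$. Hence $i$ is matched to $e$ with probability $z_ix_{ie}$, and it earns $B_i$.

Two distinct free vertices $i,j$ both remain free with probability $1-q_{it}-q_{jt}\le(1-q_{it})(1-q_{jt})$. Thus $\E[I_{it}I_{jt}]\le a_{i,t-1}a_{j,t-1}$. Using $\beta_{jt}a_{j,t-1}=z_j\le h$ and $\sum_{j\ne i}\xi_{je}\le1-\xi_{ie}\le1-\xi_{ie}\beta_{it}$, we obtain
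\[
\E[I_{it}N_e]\ge a_{i,t-1}\Big(1-\xi_{ie}\beta_{it}-h\sum_{j\ne i}\xi_{je}\Big)
\ge\frac12(1-h)(1-\xi_{ie}\beta_{it}).\qedhere
\]
\end{proof}

\section{Residual Weights and Static Prices}\label{sec:residual}

An \emph{extension} of the baseline is an online algorithm of the following form. It simulates the baseline throughout, and the word ``free'' always refers to this simulation. It may match a realized, unclaimed vertex to a free offline vertex that it has not yet used. We call this an \emph{extra match}. It carries out every match of the baseline, except those whose offline vertex has already been used in an extra match.

\subsection{Residual weights}

Define
\[
\Phi_{it}=\frac{z_i}{a_{it}}\sum_{s>t}\sum_{e\in\Theta_s}x_{ie}\max\{w_{ie},\rho_i\}.
\]
This depends only on the \emph{set} of vertices that remain after step $t$. For an extension, let $\Gain$ be the expected sum of $w_{ie}-\Phi_{it}$ over its extra matches $(i,e)$, where $e\in\Theta_t$.

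\begin{Lemma}\label{lem:phi}
Every extension earns $\ALG\ge\sum_iB_i+\Gain$. Moreover, $0\le\Phi_{it}\le\rho_i$ and
\begin{equation}\label{eq:drop}
\Phi_{i,t-1}-\Phi_{it}\ge\beta_{it}\sum_{e\in\Theta_t}x_{ie}(w_{ie}-\Phi_{it})^+.
\end{equation}
\end{Lemma}

\begin{proof}
An extra match of $i$ at step $t$ forfeits what the baseline later earns from $i$. Condition on any history through step $t$ in which $i$ is free. The baseline then matches $i$ to $e\in\Theta_s$, for $s>t$, with probability $(a_{i,s-1}/a_{it})\beta_{is}x_{ie}=z_ix_{ie}/a_{it}$. So the expected forfeit is at most $\Phi_{it}$.

Let $X$ be the $x$-mass of $i$ after step $t$. Then $a_{it}\ge1-z_i(m_i-X)=z_i(1+X)$. By Lemma~\ref{lem:param}, the double sum defining $\Phi_{it}$ is at most $(X+1)\rho_i$. Hence $\Phi_{it}\le\rho_i$.

Finally, the definitions give
\[
\Phi_{i,t-1}-\Phi_{it}=\beta_{it}\sum_{e\in\Theta_t}x_{ie}\big(\max\{w_{ie},\rho_i\}-\Phi_{it}\big),
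\]
and~\eqref{eq:drop} follows from $\Phi_{it}\le\rho_i$.
\end{proof}

For $e\in\Theta_t$, define the \emph{residual weight} $v_{ie}$ and its lower bound $\bar v_{ie}$ by
\[
v_{ie}=(1-\xi_{ie}\beta_{it})(w_{ie}-\Phi_{it})^+
\ \ge\
\bar v_{ie}=(1-\xi_{ie})(w_{ie}-\rho_i)^+.
\]
We learn $v_{ie}$ when $t$ arrives, whereas $\bar v_{ie}$ is known from the start. The next lemma is the only place where we use~\eqref{eq:online}.

\begin{Lemma}\label{lem:opt}
For every $i\in U$,
\[
\sum_e y_{ie}v_{ie}\ge\OPT_i-\rho_i\qquad\text{and}\qquad\sum_e y_{ie}\bar v_{ie}\ge\OPT_i-2\rho_i.
\]
\end{Lemma}

\begin{proof}
Let $Y_t=1-\sum_{s\le t}\sum_{e\in\Theta_s}y_{ie}$. For $e\in\Theta_t$ we have
\[
w_{ie}-v_{ie}\le\Phi_{it}+\xi_{ie}\beta_{it}(w_{ie}-\Phi_{it})^+,
\]
and~\eqref{eq:online} gives $y_{ie}\xi_{ie}\le Y_{t-1}x_{ie}$. Together with~\eqref{eq:drop}, this yields a telescoping sum:
\[
\OPT_i-\sum_e y_{ie}v_{ie}\le\sum_t\Big((Y_{t-1}-Y_t)\Phi_{it}+Y_{t-1}(\Phi_{i,t-1}-\Phi_{it})\Big)=\Phi_{i0}\le\rho_i.
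\]
Similarly, $w_{ie}-\bar v_{ie}\le\rho_i+\xi_{ie}(w_{ie}-\rho_i)^+$ and $y_{ie}\xi_{ie}\le x_{ie}$. The second inequality now follows from $\sum_ey_{ie}\le1$ and Lemma~\ref{lem:param}.
\end{proof}

\subsection{Static prices}

Fix a second parameter $\theta>0$. Before any arrival, we process $i=1,\dots,n$ in turn. Let $F_i\ge0$ be the solution of
\begin{equation}\label{eq:static}
F_i=\sum_e p_e\delta_{ie},\qquad\text{where}\quad
\delta_{ie}=\Big(\bar v_{ie}-c_i-\sum_{j<i}\delta_{je}\Big)^+\quad\text{and}\quad c_i=F_i+\theta\rho_i.
\end{equation}
The sum $\sum_ep_e\delta_{ie}$ is a nonnegative, continuous, nonincreasing, piecewise linear function of $F_i$. So the solution is unique and can be computed in polynomial time. Put $u_e=\sum_i\delta_{ie}$. Then
\begin{equation}\label{eq:dual}
\bar v_{ie}\le c_i+u_e\qquad\text{and}\qquad\sum_ep_eu_e=\sum_iF_i.
\end{equation}
For the analysis only, define
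\[
\sigma_i=\OPT_i-\rho_i-\sum_ey_{ie}u_e.
\]
Lemma~\ref{lem:opt}, \eqref{eq:dual}, and the feasibility of $y$ give three facts:
\begin{align}
\sigma_i&\le c_i+\rho_i,\label{eq:range}\\
\sum_ey_{ie}(v_{ie}-u_e-\pi)^+&\ge(\sigma_i-\pi)^+\qquad\text{for every }\pi\ge0,\label{eq:surplus}\\
\sum_i(F_i+\sigma_i)&\ge\OPT-\sum_i\rho_i.\label{eq:total}
\end{align}
Informally, $F_i$ is a share of the residual weight that is known in advance, and $\sigma_i$ is the rest. By~\eqref{eq:range}, the rest has a known upper bound. The next lemma shows that a greedy choice collects both parts at once.

\begin{Lemma}\label{lem:greedy}
Fix a type $e$, a set $A\subseteq U$, and numbers $v'_i\ge\bar v_{ie}$ and $\pi_i\le c_i$ for $i\in A$. Then
\[
p_e\max_{i\in A}(v'_i-\pi_i)^+\ge\sum_{i\in A}\Big(p_e\delta_{ie}+y_{ie}(v'_i-u_e-\pi_i)^+\Big).
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be the maximum on the left, and let $d=\sum_{i\in A}\delta_{ie}\le u_e$. If $d>0$, let $k$ be the largest index in $A$ with $\delta_{ke}>0$. Then $d\le\sum_{j\le k}\delta_{je}=\bar v_{ke}-c_k\le\mu$. So $\mu\ge d$ in all cases, and $\mu-d\ge(v'_i-u_e-\pi_i)^+$ for every $i\in A$. Multiply by $y_{ie}$, sum over $i\in A$, and use $\sum_iy_{ie}\le p_e$.
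\end{proof}

Both theorems will follow from a bound of the following form.

\begin{Lemma}\label{lem:ratio}
Suppose that $\eta,\kappa\ge0$ satisfy $\omega(\eta+\kappa)\le2h-1$, and that an extension has
\[
\Gain\ge\omega\sum_i\big(\eta(F_i+\sigma_i)-\kappa\rho_i\big).
\]
Then $\ALG\ge(1-h)(1+\eta/2)\cdot\OPT$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lem:param} and~\ref{lem:phi} and inequality~\eqref{eq:total},
\[
\ALG\ge(1-h)\LP+\omega\eta\,\OPT+\big(2h-1-\omega(\eta+\kappa)\big)\sum_i\rho_i\ge(1-h+\omega\eta)\OPT.\qedhere
\]
\end{proof}

\section{Warm up: Fixed Prices and General Types}\label{sec:warmup}

In this section we prove Theorem~\ref{thm:types}. Take $h=11/19$ and $\theta=1/2$.

After computing $\rho,z,x$, split each type according to the owner drawn by the baseline, and divide $y$ proportionally among the resulting types. Now every type has at most one owner $j$, with $\xi_{je}=1$, and $\xi_{ie}=0$ for all other $i$. The splitting preserves the feasibility of $x$ and $y$, constraint~\eqref{eq:online}, and the conclusions of Lemma~\ref{lem:param}. Hence Lemma~\ref{lem:base} and Section~\ref{sec:residual} apply to the split instance. We compute the static prices on that instance.

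\begin{tcolorbox}[title=Algorithm with fixed prices]
Run the baseline. Suppose that $t$ has type $e$ and is unclaimed. Among the free offline vertices with no extra match so far, find one that maximizes the \emph{margin} $w_{ie}-\Phi_{it}-c_i$. If its margin is positive, make this extra match.
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $A$ be the random set of offline vertices that never receive an extra match. An extra match of $i$ contributes $c_i$ plus its margin to $\Gain$. For $e\in\Theta_t$, put
\[
g_{ie}=p_e\delta_{ie}+y_{ie}(v_{ie}-u_e-c_i)^+,
\qquad
\chi_{ie}=\begin{cases}I_{it}&\text{if $i$ owns $e$},\\ I_{it}N_e&\text{otherwise.}\end{cases}
\]
The numbers $g_{ie}$ are deterministic. We have $\chi_{ie}\in[0,1]$, and $\E[\chi_{ie}]\ge\omega$ by Lemma~\ref{lem:base}.

Given the history before step $t$, the expected margin collected from type $e$ is $p_eN_e$ times the largest positive margin of an eligible vertex. On every outcome, all $i\in A$ with $I_{it}=1$ are eligible. Apply Lemma~\ref{lem:greedy} to these vertices, with $v'_i=(w_{ie}-\Phi_{it})^+$ and $\pi_i=c_i$. The conditional expected margin is therefore at least
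\[
N_e\sum_{i\in A}I_{it}\Big(p_e\delta_{ie}+y_{ie}(v'_i-u_e-c_i)^+\Big)\ge\sum_{i\in A}\chi_{ie}g_{ie}.
\]
To check the inequality, note that $v'_i=v_{ie}$ if $i$ does not own $e$. If $i$ owns $e$ and is free, then $\delta_{ie}=0$ and $N_e=1-\beta_{it}$. In that case $N_ev'_i=v_{ie}$, so $N_e(v'_i-u_e-c_i)^+\ge(v_{ie}-u_e-c_i)^+$.

Let $G_i=\sum_eg_{ie}$. Each $i\notin A$ contributes $c_i$, and each $i\in A$ is credited with $\sum_e\chi_{ie}g_{ie}\in[0,G_i]$. The function $\min\{c_i,\cdot\}$ lies above its chord on $[0,G_i]$, so
\[
\Gain\ge\sum_i\E\Big[\min\Big\{c_i,\sum_e\chi_{ie}g_{ie}\Big\}\Big]\ge\omega\sum_i\min\{c_i,G_i\}.
\]
Recall that $c_i=F_i+\rho_i/2$. By~\eqref{eq:range} and~\eqref{eq:surplus}, respectively,
\[
c_i\ge\tfrac12(F_i+\sigma_i)-\tfrac14\rho_i
\qquad\text{and}\qquad
G_i\ge F_i+\tfrac12(\sigma_i-c_i)=\tfrac12(F_i+\sigma_i)-\tfrac14\rho_i.
\]
Apply Lemma~\ref{lem:ratio} with $\eta=1/2$ and $\kappa=1/4$. We have $\omega(\eta+\kappa)=3/19=2h-1$, and the ratio is $\frac8{19}\cdot\frac54=\frac{10}{19}$.
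\end{proof}

\section{Main Algorithm and Proof Overview}

From now on the instance is Bernoulli, and we do not split types. A fixed price must be high, to protect a vertex against cheap early offers. It must also be low, so that moderate offers are accepted. We improve this trade-off by letting prices rise. Set
\[
h=0.56,\qquad\theta=1,\qquad\eta=3/7,\qquad K=1000,
\]
and for $b\in[0,1]$ define
\[
\psi(b)=\min\{1,\exp(1-b/\eta)\},\qquad\pi_i(b)=F_i+\rho_i\psi(b).
\]
The function $\pi_i$ is nonincreasing and $(\rho_i/\eta)$-Lipschitz, and it takes values in $[0,c_i]$.

The following procedure \emph{picks} offline vertices. It sees the residual weights and a sequence of independent coins $X'_t\sim\mathrm{Bernoulli}(p_t)$. It does not see the state of the baseline.

\begin{tcolorbox}[title=Picking procedure with rising prices]
Initially $A=U$, and $b_i=1$ for all $i$. Upon the arrival of $t$:
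\begin{enumerate}
\item Set $\zeta_i=0$ for all $i\in A$. Repeat $K$ times: find $i\in A$ maximizing the margin $v_{it}-\pi_i\big(b_i(1-\zeta_i)\big)$, and if this margin is positive, increase $\zeta_i$ by $p_t/K$.
\item Set $b_i\leftarrow b_i(1-\zeta_i)$ for all $i\in A$.
\item If $X'_t=1$, pick at most one vertex, choosing $i\in A$ with probability $\zeta_i/p_t$. Remove the picked vertex from $A$.
\end{enumerate}
\end{tcolorbox}

Let $\Res$ be the expected sum of $v_{it}$ over the picks $(i,t)$. We prove the following bound in Section~\ref{sec:rising}.

\begin{Lemma}\label{lem:rising}
$\Res\ge\sum_i\big(\tfrac37(F_i+\sigma_i)-0.116\,\rho_i\big)$.
\end{Lemma}

It remains to turn picks into extra matches. A Bernoulli vertex has only one type, so the baseline can decide whether to claim it before seeing whether it is realized.

\begin{tcolorbox}[title=Main algorithm]
Upon the arrival of $t$:
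\begin{enumerate}
\item Decide whether the baseline claims $t$, without looking at the realization. The claim results in a baseline match only if $t$ is realized.
\item If $t$ is unclaimed, let $X'_t$ indicate whether $t$ is realized. If $t$ is claimed, let $X'_t$ be a fresh $\mathrm{Bernoulli}(p_t)$ coin. Run one step of the picking procedure.
\item If the procedure picks $i$, and $i$ is free, and $t$ is unclaimed, make the extra match $(i,t)$.
\end{enumerate}
\end{tcolorbox}

In Step~3, $t$ is realized because $X'_t=1$. Also, no vertex is picked twice. So this is a valid extension of the baseline.

\begin{Lemma}\label{lem:couple}
The coins $X'_t$ are independent $\mathrm{Bernoulli}(p_t)$ variables, and the main algorithm has $\Gain\ge\omega\cdot\Res$.
\end{Lemma}

\begin{proof}
We can generate the same process as follows. Take two independent sequences $(X''_t)$ and $(X'_t)$ of independent $\mathrm{Bernoulli}(p_t)$ coins. Let the realization of $t$ be $X''_t$ if $t$ is claimed, and $X'_t$ otherwise. Whether $t$ is claimed is decided independently of $(X''_t,X'_t)$, so the realizations have the correct distribution.

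The baseline uses only $X''$ and its own random choices. The picking procedure uses only $X'$, its own random choices, and numbers determined by the order. Hence the two runs are independent. A pick $(i,t)$ requires $v_{it}>0$, and so $w_{it}>\Phi_{it}$. By Lemma~\ref{lem:base},
\[
\Gain=\sum_{i,t}\Pr[i\text{ is picked at }t]\cdot\E[I_{it}N_t]\cdot(w_{it}-\Phi_{it})
\ge\omega\sum_{i,t}\Pr[i\text{ is picked at }t]\cdot v_{it}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:rising} and~\ref{lem:couple}, we may take $\eta=3/7$ and $\kappa=0.116$ in Lemma~\ref{lem:ratio}. Indeed, $\omega(\eta+\kappa)=0.22\cdot(3/7+0.116)<0.12=2h-1$. The resulting ratio is
\[
0.44\cdot\frac{17}{14}=\frac{187}{350}.
\]
The algorithm solves one linear program and $n$ one-dimensional piecewise linear equations, and does polynomial work per arrival. The evaluation of $\psi$ is addressed at the end of Section~\ref{sec:rising}.\qed

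\paragraph{Limits of the analysis.}
With the best choice of $h$, Lemma~\ref{lem:ratio} gives the ratio $(2+\eta)/(4+\eta+\kappa)$. Our proofs need $\eta\le1/2$, so even $\kappa=0$ would give only $5/9$. Approaching the single-choice ratios will require further ideas.

\section{Rising Prices}\label{sec:rising}

In this section we prove Lemma~\ref{lem:rising}. Let $A_t$ and $b_{it}$ be the values of $A$ and $b_i$ after step $t$, and let $\zeta_{it}$ be the final value of $\zeta_i$ in that step. Given the past, $i\in A_{t-1}$ is picked at step $t$ with probability $\zeta_{it}$. Define the \emph{credit}
\[
C_i=\begin{cases}
\pi_i(b_{it})&\text{if $i$ is picked at step $t$},\\
F_i+\big(\sigma_i-\pi_i(b_{iT})\big)^+&\text{if $i$ is never picked}.
\end{cases}
\]
We first show that the picks pay for the credits, and then bound the expected credit of each vertex.

\begin{Claim}\label{clm:credit}
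$\Res\ge\sum_i\big(\E[C_i]-\rho_i/(\eta K)\big)$.
\end{Claim}

\begin{proof}
Let $\mu_t=\max_{i\in A_{t-1}}(v_{it}-\pi_i(b_{it}))^+$. Margins only decrease during the $K$ rounds of step $t$. So $\sum_i\zeta_{it}=p_t$ whenever $\mu_t>0$. If $\zeta_{it}>0$, then the margin of $i$ was at least $\mu_t$ just before its last increment, and that increment lowered it by at most $\rho_i/(\eta K)$. Hence
\[
\sum_{i\in A_{t-1}}\zeta_{it}v_{it}\ge p_t\mu_t+\sum_{i\in A_{t-1}}\zeta_{it}\Big(\pi_i(b_{it})-\frac{\rho_i}{\eta K}\Big).
\]
Sum over $t$ and take expectations. Each vertex is picked at most once, so
\[
\Res\ge\E\Big[\sum_tp_t\mu_t+\sum_{i\notin A_T}C_i\Big]-\sum_i\frac{\rho_i}{\eta K}.
\]
Prices never fall, so on every outcome $\mu_t\ge\max_{i\in A_T}(v_{it}-\pi_i(b_{iT}))^+$. Apply Lemma~\ref{lem:greedy} to $A_T$ and these final prices, and sum over $t$. By~\eqref{eq:static} and~\eqref{eq:surplus}, we obtain $\sum_tp_t\mu_t\ge\sum_{i\in A_T}C_i$.
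\end{proof}

Now fix an offline vertex and drop its index. Let
\[
R(b)=\int_b^1\pi(q)\,dq,\qquad M=\eta(F+\sigma)-\eta\psi(1)\rho.
\]
The next claim says that credit $M$ is reached wherever the price stops rising.

\begin{Claim}\label{clm:curve}
For every $b\in[0,1]$, we have $R(b)+b\big(F+(\sigma-\pi(b))^+\big)\ge M$.
\end{Claim}

\begin{proof}
The left side equals $F+\rho\int_b^1\psi+b(\sigma-\pi(b))^+$.

If $b\ge\eta$, then $\int_b^1\psi=\eta(\psi(b)-\psi(1))$ and $b(\sigma-\pi(b))^+\ge\eta(\sigma-F-\rho\psi(b))$.

If $b<\eta$, then $\int_b^1\psi=\eta(1-\psi(1))+\eta-b$ and $\pi(b)=c=F+\rho$. By~\eqref{eq:range}, $(\sigma-c)^+\le\rho$. Therefore $b(\sigma-c)^+\ge\eta(\sigma-F-\rho)-(\eta-b)\rho$.

In both cases the left side is at least $(1-\eta)F+\eta\sigma-\eta\psi(1)\rho$. This is at least $M$, because $\eta\le1/2$.
\end{proof}

\begin{Claim}\label{clm:martingale}
$\E[C]\ge M$.
\end{Claim}

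\begin{proof}
If the vertex has been picked by the end of step $t$, let $Z_t=C$. Otherwise $b_t>0$ almost surely, and we let $Z_t=(M-R(b_t))/b_t$. Then $Z_0=M$, and $Z_T\le C$ by Claim~\ref{clm:curve}. There are finitely many outcomes, so it suffices to show that $Z_t$ is a submartingale.

Condition on a history before step $t$ in which the vertex has not been picked. This determines $b=b_{t-1}$, $\zeta=\zeta_t$, and $b'=b(1-\zeta)$. If $\zeta<1$, the conditional expectation of $Z_t$ is
\[
\zeta\pi(b')+(1-\zeta)\frac{M-R(b')}{b'}
=\frac{(b-b')\pi(b')+M-R(b')}{b}
\ge\frac{M-R(b)}{b},
\]
since $\pi$ is nonincreasing. If $\zeta=1$, then
\[
Z_t=\pi(0)\ge\frac{R(0)-R(b)}{b}\ge\frac{M-R(b)}{b},
\]
where the last step is Claim~\ref{clm:curve} at $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rising}]
Combine Claims~\ref{clm:credit} and~\ref{clm:martingale}. Since $\psi(1)=\exp(-4/3)<0.264$,
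\[
\eta\psi(1)+\frac1{\eta K}<0.1132+0.0024<0.116.\qedhere
\]
\end{proof}

To work with rational numbers, replace $\psi$ by a fixed nonincreasing piecewise linear function with rational data, values in $[0,1]$, Lipschitz constant at most $2.4$, and distance at most $10^{-4}$ from $\psi$. This changes the left side of Claim~\ref{clm:curve} by at most $10^{-4}\rho$. Lemma~\ref{lem:rising} still holds, because $0.1132+0.0001+0.0024<0.116$.

\end{document}
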